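\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Dxor}{\mathsf{D}_{\oplus}}
\newcommand{\Dcc}{\mathsf{D}^{\mathrm{cc}}}
\newcommand{\srk}{\operatorname{rank}_{\pm}}
\newcommand{\half}{\tfrac12}

\title{\bf Constructing Parity Decision Trees of Depth\\
$O(2.93^{d}\log\|\widehat f\|_1)$ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

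\begin{document}
\maketitle

\begin{abstract}
Let $f=(-1)^p$, where $p\colon\F_2^n\to\F_2$ has degree $d\ge2$. Zhang recently proved
that $f$ has a parity decision tree of depth $O(4^d\log\|\widehat f\|_1)$. He asked
whether such a tree can be found efficiently, and whether the dependence on $d$ can be
reduced. We show that
\[
  \Dxor(f)\le\half\gamma^{d}\log_2\|\widehat f\|_1,\qquad \gamma=4(\sqrt3-1)<2.93,
\]
and that the label of any node of such a tree can be computed deterministically, in
polynomial time, from the monomials of $p$. With randomness, oracle access to $f$ is
enough. The exponents of the running times do not depend on $d$. The spectral norm may be
replaced by the threshold weight or by the sign-rank. The smaller base comes from a new
comparison between the generic and binary ranks of a matrix of \emph{alternating} forms.
The deterministic algorithm comes from a rank-augmentation lemma, which makes it
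unnecessary to compute the generic rank. We do not reach the bound $O(2^d\log s(f))$ that
Zhang also asked about, where $s(f)$ is the Fourier sparsity.
\end{abstract}

\section{Introduction}

The deterministic communication complexity $\Dcc(F)$ of a sign matrix $F$ is the number of
bits that two parties must exchange to determine an entry, when one knows the row and the
other knows the column. It is at least $\log_2\rank(F)$. The log-rank conjecture of
Lov\'asz and Saks~\cite{LS88} predicts that it is at most a fixed power of this quantity.

\subsection{\texorpdfstring{$\mathrm{XOR}$}{XOR} functions and parity decision trees}

A function $f\colon\F_2^n\to\{-1,1\}$ defines the $\mathrm{XOR}$ function
$F(x,y)=f(x+y)$. The rank of $F$ is the number $s(f)$ of nonzero Fourier coefficients of
$f$, and the spectral norm $\|\widehat f\|_1=\sum_\xi|\widehat f(\xi)|$ is at most
$\sqrt{s(f)}$. A \emph{parity decision tree} (PDT) computes $f(x)$ by adaptively querying
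linear forms in $x$. The least depth of such a tree is denoted $\Dxor(f)$. Each query can
be answered with two bits of communication, so $\Dcc(F)\le2\Dxor(f)$. Hatami, Hosseini and
Lovett~\cite{HHL18} proved a polynomial bound in the other direction. For $\mathrm{XOR}$
functions the conjecture is therefore a question about $\Dxor(f)$ and $\log s(f)$.

\subsection{Earlier bounds in terms of the degree}

Write $f=(-1)^p$ and let $d$ be the degree of $p$ over $\F_2$. Tsang, Wong, Xie and
Zhang~\cite{TWXZ13} introduced the method of lowering the degree by parity queries, and
obtained depth $O(2^{d^2/2}\log^{d-2}\|\widehat f\|_1)$ for $d\ge3$. Zhang~\cite{Zha14}
gave exact \emph{quantum} protocols for $F$ of cost $O(2^d\log s(f))$. The closest result
to ours is the following.

\begin{theorem}[Zhang~\cite{Zha26}]\label{thm:zhang}
If $d\ge2$, then
\[
  \Dxor(f)\le1+\Bigl(1+8\,\frac{4^{d-2}-1}{4-1}\Bigr)\log_2\|\widehat f\|_1 .
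\]
The same holds with $\|\widehat f\|_1$ replaced by the threshold weight $W(f)$, which is
the least spectral norm of a real function $g$ with $fg\ge1$ everywhere.
\end{theorem}

Theorem~\ref{thm:zhang} is an existence statement. Its tree is read off from the kernel of
a matrix whose entries are polynomials in $\Theta(nd)$ indeterminates. Computing even the
rank of such a matrix in deterministic polynomial time is open in general, already for
linear entries (Edmonds' problem~\cite{Edm67}). Zhang asks for an efficient construction.
He also asks whether the factor $4^d$ can be lowered to $2^d$, as in the quantum setting.

\subsection{Our results}

We answer the first question and make progress on the second. Let $\srk(f)$ be the least
rank of a real matrix whose entries have the signs of $F$. Throughout,
\[
  B(f)\in\bigl\{\|\widehat f\|_1,\ W(f),\ \srk(f)\bigr\},\qquad
  \gamma=4(\sqrt3-1)=2.928\ldots
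\]

\begin{theorem}[Main theorem]\label{thm:main}
Let $f=(-1)^p$ with $2\le\deg p\le d$. Then
\[
  \Dxor(f)\;\le\;1+\Bigl(1+8\,\frac{\gamma^{d-2}-1}{\gamma-1}\Bigr)\log_2B(f)
  \;\le\;\half\gamma^d\log_2B(f).
\]
\end{theorem}

The first bound agrees with Theorem~\ref{thm:zhang} for $d\le3$ and is smaller for every
$d\ge4$.

The tree may have exponentially many nodes, so we produce it one node at a time. An
algorithm \emph{describes} a tree in time $\tau$ if, given the answers leading from the
root to a node, it outputs the label of that node in time $\tau$.

\begin{theorem}[Construction]\label{thm:alg}
Let $f=(-1)^p$ with $2\le\deg p\le d$. A PDT for $f$ of depth at most
$\half\gamma^d\log_2B(f)$, for all three choices of $B$ at once, can be described in each
of the following ways.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Deterministically, in time polynomial in the length of the input, when $p$ is given
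as a sum of products of at most $d$ affine forms. A list of monomials is a special case.
\item In time $\poly(n)$, given $d$, oracle access to $f$, and a uniformly random seed of
length $\poly(n)$. With probability at least $1-2^{-n}$ over the seed, the whole tree is
correct and has the stated depth.
\end{enumerate}
The polynomials bounding the running times do not depend on $d$.
\end{theorem}

A PDT of depth $D$ writes $f$ as a signed sum of at most $2^D$ indicators of affine
subspaces, each of spectral norm one. Hence $\log_2\|\widehat f\|_1\le\Dxor(f)$, and we
obtain the following.

\begin{corollary}
The depth of the tree in Theorem~\ref{thm:alg} is at most $\half\gamma^d$ times the
optimum. The function $F$ has a deterministic protocol of cost at most
$\gamma^d\log_2\srk(f)\le\gamma^d\log_2s(f)$ in which both parties, given $p$ as in
\textup{(a)}, run in polynomial time. For fixed $d$, the entire tree can be listed in time
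polynomial in the input length and $\|\widehat f\|_1$.
\end{corollary}

\subsection{Techniques}

We keep the four-step plan of~\cite{Zha26}. Steps~1 and~4 are essentially his, and we
include their short proofs. The new arguments are in Steps~2 and~3. Suppose that the
current restriction of $p$ has degree at most $j=k+2$, and let $T$ be its $j$-th
difference. This is an alternating $j$-linear form. Fixing $k$ of its arguments, the
\emph{anchors}, leaves a bilinear form.

\paragraph{Step 1: binary anchors.}
If the anchors are binary, the bilinear form has rank at most $2^{j-1}\log_2B(f)$.

\paragraph{Step 2: generic anchors.}
Zhang passes to generic anchors by a theorem of Moshkovitz and Zhu~\cite{MZ26}. This loses
a factor $2^k$, which is optimal for general multilinear matrices. For alternating ones we
lose only $O((\gamma/2)^k)$. We first replace the algebra of functions of the anchors by
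its algebra of leading forms, in which every variable squares to zero. Passing to leading
forms to bound a dimension is a standard device; see, for example,
Smolensky~\cite{Smo93}. What we use is that in characteristic two this algebra is
preserved by linear changes of variables over \emph{every extension field}. We may
therefore move a generic tuple of anchors to the coordinate axes. What remains is to
compute the rank of multiplication by a tridiagonal determinant.

\paragraph{Step 3: vanishing or augmentation.}
Zhang shows that $T$ vanishes on the kernel of the bilinear form at generic anchors. We
prove an alternative that holds at arbitrary anchors. Either $T$ vanishes on the kernel,
or an explicit two-parameter perturbation increases the rank. The proof reduces to the
first-order argument of Flanders~\cite{Fla62}. Raising the rank by local moves is also the
idea behind the approximation scheme of Bl\"aser, Jindal and Pandey~\cite{BJP18} for
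Edmonds' problem.

\paragraph{Step 4: descent.}
Our anchors are polynomials in a single variable $t$. Setting $t=0$ in a suitable basis of
the kernel gives a binary subspace on which $T$ vanishes.

\subsection{Organisation}

Section~\ref{sec:prelim} contains the background. Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}, and Section~\ref{sec:alg} proves Theorem~\ref{thm:alg}.
Section~\ref{sec:end} explains what remains open.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two. We write $[k]=\{1,\dots,k\}$ and $K=\F_2(t)$, and
$e_1,e_2,\dots$ are the standard basis vectors. A multilinear map over $\F_2$ is extended
to $K$ by keeping its coefficients.

\subsection{Finite differences}

Put $\Delta_vq(x)=q(x+v)+q(x)$. These operators commute and lower the degree. They satisfy
$\Delta_v\Delta_v=0$ and $\Delta_{u+v}=\Delta_u+\Delta_v+\Delta_u\Delta_v$. So if
$q\colon\F_2^m\to\F_2$ has degree at most $j$, then the constant
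\[
  T(v_1,\dots,v_j)=\Delta_{v_1}\cdots\Delta_{v_j}q
\]
is symmetric and multilinear in $v_1,\dots,v_j$. It is also \emph{alternating}: it
vanishes when two arguments are equal. These properties persist over $K$. We call $T$ the
\emph{$j$-th difference} of $q$.

On any coset of a subspace $U$, the degree-$j$ coefficients of $q$ are the values of $T$
on a basis of $U$. This gives the following criterion.

\begin{fact}[\cite{TWXZ13,Zha26}]\label{fact:drop}
If $T$ vanishes on $U^j$, then $q$ has degree at most $j-1$ on every coset of $U$.
\end{fact}

When $j=2$, the form $T$ has even rank $2r$, called the \emph{polar rank} of $q$. A
symplectic basis, found by Gaussian elimination, gives a subspace of codimension $r$ on
which $T$ vanishes. Every nonzero Fourier coefficient of $(-1)^q$ has absolute value
$2^{-r}$.

\subsection{The measures \texorpdfstring{$B$}{B}}

\begin{lemma}\label{lem:B}
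Each choice of $B$ has the following properties.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $B(f\circ\phi)\le B(f)$ for every affine map $\phi$.
\item $B(fg)\le B(f)B(g)$.
\item If $\deg q\le2$ and $q$ has polar rank $2r$, then $B((-1)^q)\ge2^r$.
\item If $\deg p\ge2$, then $B((-1)^p)\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
An affine map pulls a character back to a character up to sign, and the spectral norm is
submultiplicative. This gives (i) and (ii) for $\|\widehat f\|_1$ and for $W$. For the
sign-rank, composing with $\phi$ selects rows and columns of $F$, and rank is
submultiplicative under entrywise products.

For (iii), let $f=(-1)^q$. If $fg\ge1$, then
$1\le\sum_\xi\widehat f(\xi)\widehat g(\xi)\le2^{-r}\|\widehat g\|_1$. Hence
$\|\widehat f\|_1\ge W(f)\ge2^r$. Forster's theorem~\cite{For02} states that an
$N\times N$ sign matrix $F$ has sign-rank at least $N/\|F\|$, where $\|F\|$ is the
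operator norm. Here $N/\|F\|=1/\max_\xi|\widehat f(\xi)|=2^r$.

For (iv), choose $x,u,v$ with $\Delta_u\Delta_vp(x)=1$. Restrict $p$ to the plane
$x+\langle u,v\rangle$ and apply (i) and (iii).
\end{proof}

\subsection{Square-zero algebras and leading parts}

A \emph{square-zero algebra} is an algebra $\A=K[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$. The
squarefree monomials form a basis. The \emph{density} of an ideal $J$ is $\dim J/\dim\A$.
It does not change when further square-zero variables are adjoined.

The coefficient of $z_1\cdots z_N$ in a product $gg'$ is a non-degenerate bilinear form on
$\A$. The orthogonal complement of an ideal under this form is its annihilator. Therefore
\begin{equation}\label{eq:dual}
  \dim(\A/\Ann J)=\dim J .
\end{equation}

\begin{lemma}\label{lem:top}
Let $\Phi\colon E\to E'$ be a linear map between finite-dimensional graded vector spaces
that raises degrees by at most $k$. Let $\Phi^{\mathrm{top}}$ be its component that raises
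degrees by exactly $k$. Then $\rank\Phi^{\mathrm{top}}\le\rank\Phi$.
\end{lemma}

\begin{proof}
Choose homogeneous $g_1,\dots,g_r$ whose images under $\Phi^{\mathrm{top}}$ form a basis
of its image. Suppose that there is a nontrivial linear relation among the $\Phi g_i$, and
let $a$ be the largest degree of a $g_i$ occurring in it. Its component of degree $a+k$ is
a nontrivial relation among the $\Phi^{\mathrm{top}}g_i$, a contradiction.
\end{proof}

\section{Degree reduction and proof of the main theorem}\label{sec:proof}

\subsection{The scheme}\label{sec:scheme}

The tree asks its queries in batches, indexed by $j=d,d-1,\dots,1$. Before batch $j$, the
input is known to lie in an affine subspace on which $p$ has degree at most $j$. Identify
this subspace with $\F_2^m$. Let $q$ be the restriction of $p$ to it, and let $T$ be the
$j$-th difference of $q$.

We choose a subspace $U'\le\F_2^m$ on which $T$ vanishes, and query a basis of the linear
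forms that vanish on $U'$. Up to known constants, these are restrictions of linear forms
on $\F_2^n$. By Fact~\ref{fact:drop}, the degree is then at most $j-1$ on every branch.
After batch $1$ the function is constant.

Batch $1$ needs at most one query. Batch $2$ needs at most $\log B(f)$ queries, by
Lemma~\ref{lem:B}(i) and (iii). From now on $j\ge3$ and $k=j-2$. For anchors
$h=(h_1,\dots,h_k)\in(K^m)^k$, let $N(h)$ be the matrix of the bilinear form
$T(h_1,\dots,h_k,-,-)$, and put
\[
  R(T)=\max_{h\in(K^m)^k}\rank_KN(h).
\]
Since $K$ is infinite, this is the generic rank of $N$.

\subsection{Step 1: ranks at binary anchors}

\begin{lemma}[\cite{Zha26}]\label{lem:step1}
For all $h\in(\F_2^m)^k$ we have $\rank N(h)\le2^{j-1}\log B(f)$.
\end{lemma}

\begin{proof}
The polynomial $q'=\Delta_{h_1}\cdots\Delta_{h_k}q$ has degree at most two, and its polar
rank $2r$ equals $\rank N(h)$. The function $(-1)^{q'}$ is a product of $2^k$ translates
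of $(-1)^q$. By Lemma~\ref{lem:B}, $2^r\le B(f)^{2^k}$.
\end{proof}

\subsection{Step 2: generic rank of an alternating matrix}

\subsubsection{The tridiagonal determinant}

Let $C_k$ be the determinant of the $k\times k$ tridiagonal matrix whose $3k-2$ band
entries are distinct square-zero variables, and put $C_0=1$. Expanding along the last row
gives
\[
  C_{k+1}=x\,C_k+uv\,C_{k-1},
\]
where $x,u,v$ are the three new variables. Let $\kappa_k$ be the density of the ideal
$(C_k)$, and put $\lambda=(1+\sqrt3)/4=2/\gamma$.

\begin{lemma}\label{lem:kappa}
For every $k\ge1$ we have $\kappa_k\ge\half\lambda^{k-1}$.
\end{lemma}

\begin{proof}
Let $\iota_k$ be the density of the ideal $(C_k,C_{k-1})$. Then $\kappa_1=\half$ and
$\iota_1=1$. Let $\A$ be the square-zero algebra on the variables of $C_k$, and write
$a=C_k$ and $b=C_{k-1}$. Adjoining $x,u,v$ gives a free $\A$-module on eight monomials.
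Multiplication by $C_{k+1}=xa+uvb$ acts on them by
\[
  1\mapsto a\,x+b\,uv,\qquad
  x\mapsto b\,xuv,\qquad
  uv\mapsto a\,xuv,\qquad
  u\mapsto a\,xu,\qquad
  v\mapsto a\,xv,
\]
and it kills $xu$, $xv$ and $xuv$. Its image is therefore the direct sum
\[
  \{ag\,x+bg\,uv: g\in\A\}\ \oplus\ (a,b)\,xuv\ \oplus\ (a)\,xu\ \oplus\ (a)\,xv .
\]
The first summand is isomorphic to $\A/\Ann(a,b)$. By~\eqref{eq:dual} it has the same
dimension as the ideal $(a,b)$. Hence
\[
  \kappa_{k+1}=\tfrac18(2\iota_k+2\kappa_k)=\tfrac14\kappa_k+\tfrac14\iota_k .
\]
Next, $(C_{k+1},C_k)=(a,\,uvb)$. The component of this ideal is $(a,b)$ at the two
monomials divisible by $uv$, and $(a)$ at the other six. Hence
\[
  \iota_{k+1}=\tfrac34\kappa_k+\tfrac14\iota_k .
\]
This linear recursion has positive coefficients, and $(1,\sqrt3)$ is an eigenvector with
eigenvalue $\lambda$. Since $(\kappa_1,\iota_1)\ge\half(1,\sqrt3)$ coordinatewise,
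induction gives $(\kappa_k,\iota_k)\ge\half\lambda^{k-1}(1,\sqrt3)$.
\end{proof}

\subsubsection{The rank comparison}

\begin{theorem}\label{thm:step2}
Let $N\colon(\F_2^m)^k\to\F_2^{a\times b}$ be multilinear and alternating, with $k\ge1$.
Let $R$ be the largest rank of $N(h)$ over $h\in(K^m)^k$. Then
\[
  \Ex_{h\in(\F_2^m)^k}\rank N(h)\;\ge\;\kappa_kR\;\ge\;\half\lambda^{k-1}R .
\]
\end{theorem}

\begin{proof}
We may assume $R>0$. Let $x_i=(x_{i1},\dots,x_{im})$, for $i\in[k]$, be vectors of
variables. Each entry of $N(x)=N(x_1,\dots,x_k)$ is a sum of squarefree monomials of
degree $k$.

\paragraph{From functions to leading forms.}
Let $\mathcal F$ be the algebra of $K$-valued functions on $(\F_2^m)^k$. Let
$\Phi\colon\mathcal F^b\to\mathcal F^a$ be multiplication by $N(x)$. In the basis of point
indicators, $\Phi$ is block diagonal with blocks $N(h)$. Thus
\[
  \rank\Phi=\sum_{h\in(\F_2^m)^k}\rank N(h).
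\]
The squarefree monomials also form a basis of $\mathcal F$, and we grade $\mathcal F$ as a
vector space by their degrees. In $\mathcal F$, the degree of a product of two such
monomials is the sum of their degrees if they have no common variable, and is smaller
otherwise. So $\Phi$ raises degrees by at most $k$. Its top component is the operator
\[
  \Psi\colon\A^b\to\A^a,\qquad g\mapsto N(x)g,
\]
where $\A$ is the square-zero algebra on the $km$ variables $x_{ic}$. By
Lemma~\ref{lem:top}, $\rank\Psi\le\rank\Phi$.

\paragraph{A generic change of variables.}
Choose $h_1,\dots,h_k\in K^m$ with $\rank N(h_1,\dots,h_k)=R$. They are linearly
independent because $N$ is alternating. Extend them to a basis $h_1,\dots,h_m$ of $K^m$
and write
\[
  x_i=\sum_{c=1}^m y_{ic}h_c .
\]
Each $y_{ic}$ is a $K$-linear form in $x_{i1},\dots,x_{im}$. Squaring is additive in
characteristic two, so $y_{ic}^2=0$ in $\A$. The $y_{ic}$ generate $\A$. By counting
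dimensions, $\A$ is therefore also the square-zero algebra on the $y_{ic}$. By
multilinearity,
\begin{equation}\label{eq:expand}
  N(x)=\sum_{c_1,\dots,c_k}y_{1c_1}\cdots y_{kc_k}\,N(h_{c_1},\dots,h_{c_k}).
\end{equation}

\paragraph{Isolating the band.}
Give $\A$ a new grading. The variable $y_{ic}$ has degree one if $c\le k$ and
$|i-c|\le1$, and has degree zero otherwise. Every term of~\eqref{eq:expand} has degree at
most $k$. A nonzero term has distinct indices $c_1,\dots,c_k$. If it has degree exactly
$k$, these indices form a permutation of $[k]$ with $|i-c_i|\le1$ for all $i$, and its
matrix coefficient is $N(h_1,\dots,h_k)$. Signs play no role in characteristic two, so the
part of degree $k$ is $C_k\cdot N(h_1,\dots,h_k)$.

Thus $\Psi^{\mathrm{top}}$ is the tensor product of a matrix of rank $R$ with
multiplication by $C_k$ on $\A$. Its rank is $R\kappa_k2^{km}$. Applying
Lemma~\ref{lem:top} again gives
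\[
  R\kappa_k2^{km}\le\rank\Psi\le\rank\Phi=\sum_{h\in(\F_2^m)^k}\rank N(h).
\]
The second inequality of the theorem is Lemma~\ref{lem:kappa}.
\end{proof}

The constants $\kappa_1=\frac12$ and $\kappa_2=\frac38$ are optimal. They are attained when
$N$ is the $k\times k$ determinant, viewed as a $1\times1$ matrix.

\begin{corollary}\label{cor:R}
In the setting of Subsection~\ref{sec:scheme}, $R(T)\le8\gamma^{j-3}\log B(f)$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:step2} with $k=j-2$ and Lemma~\ref{lem:step1} give
$R(T)\le2\lambda^{-(j-3)}\cdot2^{j-1}\log B(f)$. Now use $2/\lambda=\gamma$.
\end{proof}

\subsection{Step 3: vanishing or augmentation}

Fix any anchors $h\in(K^m)^k$. Put $r=\rank N(h)$ and $U=\ker N(h)\le K^m$. Call a set
$I\subseteq[k]$ \emph{active} if there are vectors $w_i\in U$ for $i\in I$, $u\in U$ and
$v\in K^m$ such that
\begin{equation}\label{eq:witness}
  T\bigl((h_i)_{i\notin I},\,(w_i)_{i\in I},\,u,\,v\bigr)\ne0 .
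\end{equation}
The empty set is not active, by the definition of $U$. If $[k]$ is not active, then $T$
vanishes on $U^j$.

\begin{lemma}[Augmentation]\label{lem:step3}
Let $I$ be a minimal active set, with vectors as in~\eqref{eq:witness}, and let
$i_0\in I$. Define anchors $h(s,s')$ by
\[
  h_i(s,s')=\begin{cases}
    h_i+s'v,& i=i_0,\\
    h_i+sw_i,& i\in I\setminus\{i_0\},\\
    h_i,& i\notin I.
  \end{cases}
\]
Then every set $\Omega\subseteq K$ with $|\Omega|>km$ contains elements $s,s'$ for which
$\rank N(h(s,s'))>r$.
\end{lemma}

\begin{proof}
First treat $s,s'$ as indeterminates. Write the bilinear form $T(h(s,s'),-,-)$ as
$A_0(s)+s'A_1(s)$. By multilinearity,
\[
  A_0(s)=\sum_{J\subseteq I\setminus\{i_0\}}s^{|J|}\,
  T\bigl((h_i)_{i\notin J},(w_i)_{i\in J},-,-\bigr).
\]
None of these sets $J$ is active, so $A_0(s)$ vanishes whenever one of its arguments lies
in $U$. On the other hand, the coefficient of $s^{|I|-1}$ in $A_1(s)(w_{i_0},u)$ is the
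value in~\eqref{eq:witness}, by the symmetry of $T$. Hence
$\alpha(s):=A_1(s)(w_{i_0},u)$ is a nonzero polynomial.

Let $b_1,\dots,b_r$ be a basis of a complement of $U$, and let $P(s)$ be the Gram matrix
of $A_0(s)$ on these vectors. Then $\det P(0)\ne0$. Consider the matrix of
$A_0(s)+s'A_1(s)$ with rows $b_1,\dots,b_r,w_{i_0}$ and columns $b_1,\dots,b_r,u$. Its
last row and last column are divisible by $s'$, so its determinant is
\[
  s'\,\alpha(s)\det P(s)\pmod{s'^{\,2}} .
\]
This determinant is thus a nonzero polynomial in $s,s'$. In particular $r+1\le m$, and the
determinant has total degree at most $k(r+1)\le km$. It cannot vanish on all of $\Omega^2$.
\end{proof}

In particular, anchors of maximal rank have no active set. This recovers the vanishing
identity of~\cite{Zha26}.

\begin{corollary}\label{cor:max}
If $\rank N(h)=R(T)$, then $T$ vanishes on $U^j$, where $U=\ker N(h)$.
\end{corollary}

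\subsection{Step 4: descent to \texorpdfstring{$\F_2$}{F2}}

The next lemma is the one-variable case of the descent in~\cite{Zha26}, stated as a
procedure.

\begin{lemma}\label{lem:step4}
Suppose that $T$ vanishes on $U^j$, where $U\le K^m$ has a basis
$u_1,\dots,u_\mu\in\F_2[t]^m$ with entries of degree at most $D$. Then $T$ vanishes on a
subspace $U'\le\F_2^m$ of dimension $\mu$. Given the $u_i$, a basis of $U'$ can be found
in time $\poly(m,D)$.
\end{lemma}

\begin{proof}
As long as $\sum_{i\in J}u_i(0)=0$ for some nonempty set $J$, replace one of the $u_i$
with $i\in J$ by $t^{-1}\sum_{i\in J}u_i$. The result is again a polynomial basis of $U$
with entries of degree at most $D$. Each replacement divides every maximal minor of the
basis matrix by $t$. Some maximal minor is initially nonzero and has degree at most
$\mu D$, so there are at most $\mu D$ replacements.

At the end, $u_1(0),\dots,u_\mu(0)$ are linearly independent. Let $U'$ be their span.
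Setting $t=0$ in the identities $T(u_{i_1},\dots,u_{i_j})=0$ shows that $T$ vanishes on
$U'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $j\ge3$, Corollary~\ref{cor:max} and Lemma~\ref{lem:step4} give a subspace $U'$ of
codimension $R(T)$ on which $T$ vanishes. By Corollary~\ref{cor:R}, batch $j$ therefore
has at most $8\gamma^{j-3}\log B(f)$ queries. Adding batches $2$ and $1$, the depth is at
most
\[
  1+\Bigl(1+8\sum_{j=3}^d\gamma^{j-3}\Bigr)\log B(f)
  =1+\Bigl(1+8\,\frac{\gamma^{d-2}-1}{\gamma-1}\Bigr)\log B(f).
\]
By Lemma~\ref{lem:B}(iv), $\log B(f)\ge1$. Also $8/(\gamma-1)>2$. So the depth is at most
\[
  \frac{8}{\gamma^2(\gamma-1)}\,\gamma^d\log B(f),
\]
and $\gamma^2(\gamma-1)=16.53\ldots>16$.
\end{proof}

\section{Constructing the tree}\label{sec:alg}

If $\gamma^d\ge2n$, we query all $n$ coordinates. Since $\log B(f)\ge1$, this meets the
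required depth bound. So assume $\gamma^d<2n$. Then $d\le n$ and $2^{O(d)}=\poly(n)$.

To find the label of a node, we recompute the at most $d$ batches on the path to it. Each
affine subspace is given the parametrisation determined by its reduced echelon form.
Batches $2$ and $1$, and the labels of leaves, need only $O(n^2)$ values of $p$ and
Gaussian elimination. For a batch with $j\ge3$, it suffices to find anchors $h$ of
polynomially bounded degree in $t$ such that $T$ vanishes on $\ker N(h)$, and to compute
$N(h)$. Indeed, this kernel has codimension at most $R(T)$. Cramer's rule gives a
polynomial basis of it of polynomially bounded degree, and Lemma~\ref{lem:step4} then
gives $U'$.

Let $\Omega_e\subset\F_2[t]$ be the set of the $2^e$ polynomials of degree less than $e$.
Ranks and kernels of matrices over $\F_2[t]$ can be computed in time polynomial in their
size and degree.

\subsection{The deterministic algorithm}

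Suppose that $p$ is a sum of $S$ products of at most $d$ affine forms. Its restriction $q$
has the same shape, so we can write
\[
  q(y)=\sum_{\nu=1}^Sg_\nu(\Lambda_\nu y)
\]
with linear maps $\Lambda_\nu\colon\F_2^m\to\F_2^d$ and functions
$g_\nu\colon\F_2^d\to\F_2$. We first show how to test multilinear identities for $T$. The
test is that of Raz and Shpilka~\cite{RS05} for non-commutative branching programs.

\begin{lemma}\label{lem:test}
Let $\mathcal B_1,\dots,\mathcal B_j\subset\F_2[t]^m$ be finite sets with entries of degree
at most $D$. In time $\poly(n,S,D,\sum_i|\mathcal B_i|)$ we can evaluate $T$ at any given
tuple in $\mathcal B_1\times\dots\times\mathcal B_j$. In the same time we can find a tuple
at which $T$ is nonzero, or determine that there is none.
\end{lemma}

\begin{proof}
For $z\in\F_2^d$, the operator $\Delta_z$ on functions on $\F_2^d$ is a $2^d\times2^d$
matrix. Let $M_c$ be the block diagonal matrix with blocks $\Delta_{\Lambda_\nu e_c}$,
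$\nu\in[S]$. It has size $w=2^dS$. Let $\beta$ be the column vector $(g_\nu)_\nu$, and let
$\alpha$ be the row vector that evaluates each block at $0$ and adds the results. For all
indices $c_1,\dots,c_j$,
\[
  T(e_{c_1},\dots,e_{c_j})=\Delta_{e_{c_1}}\cdots\Delta_{e_{c_j}}q(0)
  =\alpha M_{c_1}\cdots M_{c_j}\beta .
\]
Put $M(v)=\sum_cv_cM_c$. Since $T$ is multilinear,
\[
  T(v_1,\dots,v_j)=\alpha M(v_1)\cdots M(v_j)\beta\qquad(v_1,\dots,v_j\in K^m).
\]
This evaluates $T$.

For $i=1,\dots,j$ we keep at most $w$ tuples in $\mathcal B_1\times\dots\times\mathcal B_i$
whose row vectors $\alpha M(v_1)\cdots M(v_i)$ span, over $K$, the row vectors of all such
tuples. To pass from $i$ to $i+1$, extend each kept tuple by each element of
$\mathcal B_{i+1}$, and keep a maximal independent subfamily. All entries have degree at
most $jD$. Finally, $T$ vanishes on the whole product if and only if it vanishes on the
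tuples kept for $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(a)]
Let $e$ be the least positive integer with $2^e>km$, and put $\Omega=\Omega_e$. Start with
$h=0$ and repeat the following steps. At the start of each round, all coordinates of $h$
lie in $\Omega$.
\begin{enumerate}[itemsep=2pt]
\item Compute $N(h)$, its rank $r$, and a basis of $U=\ker N(h)$ with entries of degree at
most $mke$.
\item Use Lemma~\ref{lem:test} to decide which of the $2^k$ subsets of $[k]$ are active.
By multilinearity it is enough to test~\eqref{eq:witness} on bases of $U$ and $K^m$. If no
set is active, stop.
\item Take a minimal active set, together with the vectors supplied by the test. Search
$\Omega^2$ for $s,s'$ with $\rank N(h(s,s'))>r$, and replace $h$ by $h(s,s')$. The search
succeeds by Lemma~\ref{lem:step3}.
\item Go through the $km$ coordinates of $h$ in turn. Replace each by an element of
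$\Omega$ for which the rank stays above $r$. Such an element exists, because a nonzero
minor of order $r+1$ has degree at most $m<|\Omega|$ in that coordinate.
\end{enumerate}
Each round increases the rank, so the algorithm stops after at most $m+1$ rounds. The
degrees in $t$ never exceed $(mk+1)e$ in the anchors, and the fourth step resets them. So
every round takes polynomial time. When the algorithm stops, $[k]$ is not active, and $T$
vanishes on $\ker N(h)$.
\end{proof}

The final rank may be smaller than $R(T)$. The algorithm never has to decide whether it
is.

\subsection{The algorithm with oracle access}

An oracle gives the value of $T$ at binary arguments with $2^j$ calls. Expanding anchors
in powers of $t$ would need $e^k$ such values for anchors in $\Omega_e^m$, which is too
many. We interpolate along a tower of quadratic extensions instead. Bshouty~\cite{Bsh14}
uses such towers in a similar way to construct testers.

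\begin{lemma}\label{lem:tower}
Given anchors $h\in(\Omega_e^m)^k$ and oracle access to $q$, the matrix $N(h)$ can be
computed in time $2^{O(j)}\poly(m,e)$.
\end{lemma}

\begin{proof}
Put $Q_i=2^{2^i}$, and let $L$ be least with $Q_L\ge ke$. Then $Q_L\le2(ke)^2$, so the
fields $\F_{Q_0}\subset\dots\subset\F_{Q_L}$ can be constructed by exhaustive search. The
entries of $N(h)$ have degree less than $ke$ in $t$. By interpolation, it suffices to
evaluate $N$ at $ke$ tuples of anchors over $\F_{Q_L}$.

Consider anchors over $\F_{Q_{i+1}}=\F_{Q_i}\oplus\theta\,\F_{Q_i}$, and write them as
$h_a'+\theta h_a''$ for $a\in[k]$. Split $[k]$ into $G=\lceil k/(Q_i-1)\rceil$ groups of
size at most $Q_i-1$. Replace $\theta$ by a separate indeterminate in each group. Then $N$
becomes a matrix of polynomials over $\F_{Q_i}$ in $G$ indeterminates, of degree less than
$Q_i$ in each. Lagrange interpolation recovers its value at $(\theta,\dots,\theta)$ from
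its values on $\F_{Q_i}^{\,G}$. These are $Q_i^G\le Q_i^{1+k/(Q_i-1)}$ values of $N$ at
anchors over $\F_{Q_i}$.

Repeating this down to $\F_2$, the number of binary evaluations is at most
\[
  \prod_{i<L}Q_i^{\,1+k/(Q_i-1)}\le4^kQ_L .
\]
Here we used $\prod_{i<L}Q_i<Q_L$ and $\sum_{i\ge0}2^i/(2^{2^i}-1)<2$. Each binary
evaluation of $N$ takes $2^jm^2$ oracle calls.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}(b)]
Put $e=n^2+5n$. The seed consists of $d-2$ independent uniform vectors in $\Omega_e^n$.
For batch $j$ on a subspace of dimension $m$, take as anchors the first $m$ coordinates of
the first $j-2$ vectors. Compute $N(h)$ by Lemma~\ref{lem:tower}. If $\rank N(h)=R(T)$,
then $T$ vanishes on $\ker N(h)$ by Corollary~\ref{cor:max}, and the batch is correct.

Fix $j$ and an affine subspace on which $p$ has degree at most $j$. Some minor of $N$ of
order $R(T)$ is a nonzero polynomial in the anchors, of total degree at most $n^2$. By the
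Schwartz--Zippel lemma over $K$, it vanishes at the seed with probability at most
$n^22^{-e}$. There are at most $n$ values of $j$ and at most $2^{n^2+n}$ affine subspaces.
So the probability that the rank falls short for any of them is at most
$n^32^{n^2+n-e}\le2^{-n}$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have made Theorem~\ref{thm:zhang} constructive and lowered its base from $4$ to less
than $2.93$. We have not proved the bound $O(2^d\log s(f))$. The range of degrees for
which the theorem gives the log-rank conjecture is still $d=O(\log\log s(f))$.

The distance from $2^d$ lies entirely in Step~2. For $1\times1$ matrices, Nogin's theorem
on Grassmann codes~\cite{Nog96} gives the constant $\prod_{i\le k}(1-2^{-i})>0.28$ in place
of $\kappa_k$. If Theorem~\ref{thm:step2} held with an absolute constant for matrices of
all sizes, the trees of Section~\ref{sec:alg} would have depth $O(2^d\log B(f))$ whenever
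they are built by degree reduction.

Our proof of Theorem~\ref{thm:step2} works equally well with the full $k\times k$
determinant in place of $C_k$: give degree one to every $y_{ic}$ with $c\le k$. The
dimension of the ideal that this determinant generates is the first Frobenius splitting
number of the generic determinantal hypersurface in characteristic two. The related
$F$-signature is studied in~\cite{HMPT26}. A lower bound of $2^{-o(k)}$ on the density of
this ideal would give depth $2^{d+o(d)}\log B(f)$. We have not been able to prove such a
bound.

Finally, a bound on $R(T)$ cannot take us below $2^d$. Let $Q$ be a quadratic form of
polar rank $2r$, and let
\[
  p(x,y)=\sum_{a\in\F_2^{d-2}}\mathbf 1[x=a]\,Q(y^{(a)})
\]
with disjoint blocks $y^{(a)}$. Then $\deg p=d$ and $\log\|\widehat f\|_1\le d-2+r$.
Anchoring at the coordinate vectors of $x$ gives rank at least $2^{d-1}r$. A
subexponential dependence on $d$ will therefore need a different invariant.

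\end{document}
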